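\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\def\pv#1{\ensuremath{\mathbf{#1}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\val}{\mathrm{val}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\title[Triangular Representations and Quantum Automata]
{Block Triangular Representations, Block Groups and Quantum Finite Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quantum finite automata, block groups, matrix monoids, undecidability}

\begin{document}

\begin{abstract}
We characterize the languages recognized with bounded error by the one-way
quantum finite automata of Kondacs and Watrous. They are the positivity
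sets of linear functionals on finite monoids of rational block triangular
matrices with two diagonal blocks, the first ranging over a block group and
the second equal to $1$. It follows that Nayak's automata and bistochastic
quantum automata recognize the same languages. We then show that membership
in this class is undecidable, even for star-free languages. In particular,
no effective list of forbidden patterns describes the class, and the
attainable advantage over guessing admits no computable lower bound.
\end{abstract}

\maketitle

{\small
\tableofcontents

}

\section{Introduction}

Many natural classes of finite automata have been understood by translating
them into algebra, and the translation has usually brought with it an
algorithm that decides which rational languages belong to the class. This
is so for several kinds of quantum automata. Those that are measured only
once recognize, with bounded error, the group languages \cite{MC,BP}. The
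so-called Latvian automata recognize the languages whose syntactic monoid
is a block group \cite{ABGKMT}. The model introduced by Kondacs and Watrous
in 1997 \cite{KW}, in which a measurement after each letter may stop the
computation, has been much less tractable. Describing its languages is a
long-standing problem; see \cite{AKV,ABGKMT,GKK} and the survey \cite{AY}.

Kondacs and Watrous showed that these languages form a proper subclass of
the rational languages. Ambainis and Freivalds \cite{AF} described those
recognized with probability above $7/9$. Brodsky and Pippenger \cite{BP}
showed that the class contains the piecewise testable languages. Ambainis,
\c{K}ikusts and Valdats \cite{AKV} found patterns that cannot occur in the
minimal automaton, and showed that the class is not closed under union.
Thus it is not a variety of languages. The closest earlier work that we
know is that of Golovkins, Kravtsev and Kravcevs \cite{GKK}. They treated
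the languages with idempotent $\mathcal R$-trivial syntactic monoid, for
which recognizability amounts to the solvability of a finite system of
linear inequalities. For these languages they also showed that the more
general automata of Nayak \cite{Nayak}, and their own bistochastic
automata, have no additional power. Here we treat all languages.

Our starting point is the method of Almeida, Margolis, Steinberg and Volkov
\cite{AMSV} for languages recognized by finite monoids of block triangular
matrices. The corner block is additive on loops of the diagonal part, so in
characteristic zero it vanishes on them \cite[Lemma~5.4]{AMSV}. Moreover,
it can be expanded as a sum over marked factorizations of the input
\cite[Section~6]{AMSV}. A quantum automaton that may stop also gives a block
triangular representation, whose corner records the probability of having
accepted. Its image is infinite but bounded, and boundedness suffices for
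the vanishing on loops. The main work, in Section~3, is to replace this
representation by a finite one.

There are two applications. In Section~4 we prove that a language is
recognized with bounded error if and only if it is the positivity set of a
linear combination of characteristic functions of languages $K$ and
$Ka\Sigma^*$, where $K$ is recognized by a block group and $Ka$ is a prefix
code (Theorem~\ref{main}). The same description holds for the two more
general models.

In Section~5 we show that no algorithm decides, given a deterministic
automaton, whether its language has this property
(Theorem~\ref{undecidable}). The reason is that the finite systems of
inequalities of \cite{GKK} give way, in general, to systems indexed by an
infinite tree. In the undecidability results of \cite{BJKP} a quantum
automaton is part of the input. Here the input is only a rational language.

\section{Preliminaries}

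Throughout, $\Sigma$ is a finite alphabet and $[K]$ is the characteristic
function of $K\subseteq\Sigma^*$. Matrices act on the right of row vectors.
A \emph{contraction} is a linear map of Euclidean operator norm at most
$1$. The letters of a \emph{factor} are consecutive, while those of a
\emph{subword} need not be. A \emph{prefix code} is a set of words none of
which is a proper prefix of another.

A finite monoid is a \emph{block group} if $(ef)^\omega=(fe)^\omega$ for
all idempotents $e,f$, where $s^\omega$ is the idempotent power of $s$. A
language recognized by a block group is a \emph{\pv{BG}-language}. These
languages are closed under Boolean operations and inverse morphisms. They
include the languages recognized by finite monoids of partial injections.
They also include the \emph{piecewise testable} languages \cite{Simon},
those for which membership of $u$ depends only on the set $\Sub_k(u)$ of
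its subwords of length at most $k$, for some $k$. Finite languages are
piecewise testable, and by Higman's lemma so are languages closed under
taking subwords.

Let $a\mapsto\bar a$ be a morphism from $\Sigma^*$ onto a finite group $G$.
The \emph{Cayley graph} has vertex set $G$ and edge set $E=G\times\Sigma$,
where $(g,a)$ goes from $g$ to $g\bar a$ and has label $a$. When $G$ is
fixed, we identify a word over $\Sigma$ with the path from $1$ that it
labels, regarded as a word over $E$. The next statement is the language
form of the equality $\pv{BG}=\pv J*\pv G$ of Margolis--Pin and
Henckell--Rhodes \cite{MP,HR}; see \cite{Pin}.

\begin{Thm}\label{BG}
For every \pv{BG}-language $K$ there are a morphism onto a finite group $G$
and an integer $k\geq1$ such that membership of $u$ in $K$ depends only on
the end vertex of the path $u$ and on $\Sub_k(u)\subseteq E^*$.
\end{Thm}

The \emph{content} of a word is the set of its letters. The \emph{weight}
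of a non-empty word of content $B$ is the largest $m$ such that it is a
product of $m$ words of content $B$. We call these $m$ factors
\emph{sweeps}. Deleting a prefix or a suffix of content smaller than $B$
destroys at most one sweep.

A position in a word is \emph{$(s,T)$-covered} if it is the last position
of a factor that has more than $s$ distinct letters and weight at least
$T$.

\begin{Lemma}\label{count}
Let $s\geq0$, $T\geq1$, and let $w$ have $k$ distinct letters. The
positions of $w$ that are not $(s,T)$-covered lie in a union of at most
$(2T)^k$ intervals, each of which is a single position or carries at most
$s$ distinct letters.
\end{Lemma}

\begin{proof}
If $k\leq s$, one interval suffices. Otherwise, repeatedly cut off the
shortest prefix with $k$ distinct letters, stopping after $T$ steps or when
this is impossible. Each piece is a word of smaller content followed by a
letter. If $T$ pieces were cut off, all remaining positions are covered.
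If not, the remainder has smaller content. By induction,
$T(2T)^{k-1}+T\leq(2T)^k$ intervals suffice.
\end{proof}

A \emph{Kondacs--Watrous automaton} reads $w\$$, where $\$$ is an end
marker. For each letter it applies a unitary operator and then measures
whether the state is accepting, rejecting or non-halting. In the first two
cases it stops. On the non-halting subspace, such an automaton is described
by a unit vector $\psi$, contractions $T_a$ and Hermitian operators $R_a$
with
\[
0\leq R_a\leq 1-T_aT_a^*\qquad(a\in\Sigma\cup\{\$\}),
\]
where $T_{\$}=0$. It accepts $w$ with probability
\begin{equation}\label{accept}
f(w)=\sum_{ua\text{ a prefix of }w\$}\langle\psi T_uR_a,\psi T_u\rangle .
\end{equation}
All such data come from an automaton, since the isometry
\[
x\mapsto\bigl(xT_a,\ xR_a^{1/2},\ x(1-T_aT_a^*-R_a)^{1/2}\bigr)
\]
extends to a unitary operator. A \emph{bistochastic automaton} \cite{GKK}
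may use, in place of each unitary operator, any unital trace-preserving
completely positive map. Nayak's model lies between these two.

A function $f$ \emph{recognizes $L$ with gap $\delta>0$} if, for some
$\lambda$, we have $f\geq\lambda+\delta$ on $L$ and $f\leq\lambda-\delta$
outside $L$. Recognition with \emph{bounded error} is the case
$\lambda=1/2$. A left end marker only prepares the initial state and
changes $f$ by an affine map, so we omit it.

\section{Bounded Triangular Representations}

\subsection{Background and Motivation}

By a \emph{triangular representation} we mean a morphism $\varphi$ from
$\Sigma^*$ to real matrices of the form
\[
\varphi(w)=\begin{pmatrix}A_w&b_w\\0&1\end{pmatrix},
\qquad\text{so that}\qquad b_w=\sum_{w=uau'}A_ub_a .
\]
It is \emph{finite}, or \emph{bounded}, if its image is. The following is
the bounded version of \cite[Lemma~5.4]{AMSV}.

\begin{Lemma}\label{loop}
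If $\varphi$ is bounded and $xA_w=x$, then $xb_w=0$.
\end{Lemma}

\begin{proof}
We have $xb_{w^m}=m\,xb_w$ for all $m$.
\end{proof}

Let $\cS$ be the real vector space spanned by the functions $[K]$, where
$K$ is a \pv{BG}-language, and $[Ka\Sigma^*]$, where $K$ is a
\pv{BG}-language, $a\in\Sigma$ and $Ka$ is a prefix code.

\begin{Prop}\label{finite}
A function belongs to $\cS$ if and only if it has the form
$w\mapsto\ell(\varphi(w))$, where $\ell$ is a linear functional and
$\varphi$ is a finite triangular representation whose matrices $A_w$ form a
block group.
\end{Prop}

\begin{proof}
Given $\varphi$, form the graph on the matrices $A_w$ that has, for each
vertex $A$ and letter $a$, an edge from $A$ to $AA_a$ carrying the vector
$Ab_a$. Then $b_w$ is the sum of the vectors along the path of $w$. By
Lemma~\ref{loop} the sum along a cycle is zero. So there is a function
$\eta$ on the vertices such that $Ab_a=\eta(AA_a)-\eta(A)$ for every edge
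inside a strong component. Hence $b_w-\eta(A_w)+\eta(1)$ is a sum of fixed
vectors, one for each edge between components that $w$ uses. The edge
$(A,a)$ is used exactly when $w\in Ka\Sigma^*$, where $K=\{u\mid A_u=A\}$.
If this edge joins different components, then $Ka$ is a prefix code. Thus
all entries of $\varphi(w)$ belong to $\cS$.

Conversely, let $F=F_0+F_1\in\cS$, where $F_1$ collects the terms
$[Ka\Sigma^*]$. Take a morphism onto a block group recognizing all the
languages $K$ involved, and let $A$ be its right regular representation.
Let the entry of $b_w$ indexed by the image of $u$ be $F_1(uw)-F_1(u)$.
This is well defined, because the sets $Ka$ are prefix codes. It gives a
finite triangular representation, and $F$ is a linear combination of the
entries in the row indexed by the identity.
\end{proof}

A \emph{contractive automaton} consists of a triangular representation in
which all $A_a$ are contractions, a row vector $v$ and a column vector
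$b_{\$}$. We require that $vA_ub_a\geq0$ for all $u\in\Sigma^*$ and
$a\in\Sigma\cup\{\$\}$, and that the function
\[
f(w)=vb_w+vA_wb_{\$}
\]
is at most $1$. By restricting to an invariant subspace, we always assume
that the vectors $vA_u$ span the space. Then $\varphi$ is bounded, because
$0\leq vA_ub_w\leq1$ for all $u,w$.

Every bistochastic automaton is a contractive automaton on the space of
Hermitian matrices with the Hilbert--Schmidt norm. Indeed, for a unital
trace-preserving positive map $\Phi$, Kadison's inequality gives
$\mathrm{tr}\,\Phi(\rho)^2\leq\mathrm{tr}\,\Phi(\rho^2)=\mathrm{tr}\,\rho^2$.
Compression to the non-halting subspace is also a contraction.

For the rest of this section we fix a contractive automaton whose function
$f$ recognizes $L$ with gap $\delta$ around $\lambda$.

\subsection{Averaging over Loops}

For a submonoid $W$ of $\Sigma^*$, let $P_W$ be the orthogonal projection
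onto the space of vectors fixed by all $A_w$ with $w\in W$. Suppose that
$B$ is a strongly connected set of edges in a Cayley graph and $g$ is one
of its vertices. When $W$ consists of the labels of the closed paths in $B$
at $g$, we write the subscript $B,g$ in place of $W$. For a path $p$, we
write $A_p$ for the matrix of its label.

\begin{Lemma}\label{average}
\begin{enumerate}
\item The closed convex hull of $\varphi(W)$ contains a matrix $\Pi_W$ with
upper left block $P_W$. For $w\in W$ we have $A_wP_W=P_W$ and
$\Pi_W\varphi(w)=\Pi_W$.
\item If $p$ is a path in $B$ from $g$ to $g'$, then
$A_pP_{B,g'}=P_{B,g}A_p$. This matrix depends only on $B$, $g$ and $g'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If a contraction $A$ preserves the norm of $x$, then $xAA^{\mathsf T}=x$.
Hence $A$ maps $x^\perp$ into $(xA)^\perp$. This gives $A_wP_W=P_W$.

Choose finitely many words of $W$ with the same common fixed space as $W$,
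and let $M$ be the average of their images under $\varphi$. By strict
convexity of the norm, the upper left block of $M$ has this same fixed
space. By the mean ergodic theorem, any limit point of
$(M+\dots+M^m)/m$ will serve as $\Pi_W$. The equality
$\Pi_W\varphi(w)=\Pi_W$ follows from Lemma~\ref{loop}.

For (2), let $x$ lie in the image of $P_{B,g}$. Let $p,p'$ be paths in $B$
from $g$ to $g'$, and let $q$ be a path back. The vectors $xA_p$ and
$xA_{p'}$ have norm at most $\|x\|$, and $A_q$ sends their midpoint to $x$.
So they are equal and have norm $\|x\|$. Taking for $p'$ the path $p$
followed by a closed path, we see that $xA_p$ lies in the image of
$P_{B,g'}$. Thus $A_p$ maps the first image isometrically into the second,
independently of $p$. By symmetry it maps onto the second. The remark at
the start of the proof now gives the equality.
\end{proof}

The next lemma combines Rabin's argument for rationality \cite{Rabin}, a
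forbidden pattern known for the quantum models \cite{BP,GKK}, and the
standard construction behind Stiffler's equality $\pv{ER}=\pv R*\pv G$
\cite{Stiffler}.

\begin{Lemma}\label{group}
The language $L$ is rational. Let $n$ be the number of states of its
minimal automaton. There is a morphism from $\Sigma^*$ onto a finite group
$G$ with the following property. Suppose that the path $u$ ends at $g$ and
has a suffix of content $B\subseteq E$ and weight at least $\max(n,2)$.
Then $B$ is strongly connected, and the label of every closed path in $B$
at $g$ fixes the state reached by $u$.
\end{Lemma}

\begin{proof}
Since $\varphi$ is bounded, words with different residuals in $L$ give
vectors $(v,0)\varphi(u)$ whose distance is bounded below. These vectors
lie in a bounded set, so there are finitely many residuals.

Suppose that distinct states $p,q$ and the state $pa=qa$ all lie in one
strong component. Then there are words $u,u'$ such that $u$ sends both
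$p,q$ to $p$, and $u'$ sends both to $q$. Put $W=\{u,u'\}^*$. Let $w_0$
lead to $p$, and let $w_1$ distinguish $p$ from $q$. One of the sets
$w_0Wuw_1$ and $w_0Wu'w_1$ lies in $L$, and the other lies in its
complement. This contradicts $\Pi_W\varphi(u)=\Pi_W\varphi(u')$.

So the $a$-transitions that stay inside strong components form a partial
injection. Extend it to a permutation $\bar a$ of the states, and let $G$
be generated by these permutations. If a word leads to the state $q$ and
the vertex $g$, call $qg^{-1}$ its reduced state. The reduced state after
one more edge is determined by that edge and the previous reduced state.
It changes only when $q$ moves to another component, so at most $n-1$
times. It is therefore constant during one of the sweeps of $B$. It is then
fixed by every edge of $B$, which proves the last assertion. Finally, a
path with two sweeps of $B$ traverses each edge of $B$ twice, so $B$ is
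strongly connected.
\end{proof}

\subsection{Finite Representations via Pumping}

We fix this group $G$ and regard words as paths. By Lemma~\ref{group} we
may insert $\Pi_{B,g}$ after sufficiently many sweeps of $B$, and by
Lemma~\ref{average} this erases the details of those sweeps. The difficulty
is that a block group cannot always tell whether a given number of sweeps
has been reached. We shall choose the thresholds at random, so that close
calls are rare. The stacks used below are a finite version of Almeida's
canonical forms for $\mathcal J$-trivial monoids \cite{Almeida}.

Let $\theta=(\theta_1,\dots,\theta_{|E|})$ be integers, each at least
$\max(n,5)$, and write $\theta_B=\theta_{|B|}$. A \emph{stack} is a finite
sequence of \emph{items}. An item is an edge $x$, with content $\{x\}$, or
a \emph{block} $B$, which is a non-empty subset of $E$ and has content $B$.
For a stack $\pi$, let $\wt_B(\pi)$ be the largest $m$ such that some final
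segment of $\pi$ can be cut into $m$ groups of consecutive items, each of
total content $B$.

We define the stack $\pi(u)$ of a path $u$ by starting with the empty stack
and reading one edge $x$ at a time.
\begin{itemize}
\item If the last item is a block containing $x$, nothing changes. We say
that $x$ is \emph{absorbed}.
\item Otherwise we append $x$. If now $\wt_B\geq\theta_B$ for some $B$, we
take the largest such $B$; these sets form a chain. We replace the longest
final segment with content contained in $B$ by the block $B$. We say that
this step \emph{creates} $B$.
\end{itemize}

\begin{Lemma}\label{stack}
Let $\pi(u)=\pi_1\cdots\pi_r$.
\begin{enumerate}
\item There is a factorization $u=u_1\cdots u_r$ with
$\pi(u_1\cdots u_j)=\pi_1\cdots\pi_j$ for all $j$. If $\pi_j$ is an edge,
then $u_j=\pi_j$. If it is a block $B$, then $u_j$ has content $B$ and
weight at least $\theta_B$.
\item No block contains the content of an adjacent item.
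\item $\wt_B(\pi(u))<\theta_B$ for all $B$.
\item If $u$ has a suffix of content $C$ and weight at least $2\theta_C$,
then $\pi_r$ is a block containing $C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Statements (1)--(3) follow by induction on $|u|$, and only the creation of
a block $B$ needs comment. The preceding item is not contained in $B$, by
maximality of the segment.If it is a block, it did not contain its former successor, so it does not
contain $B$. After the replacement $\wt_B=1$, the value of $\wt_C$ has not
increased for $C\supsetneq B$, and all other values are $0$.

For (4), suppose that some sweep lies in the factor of a block $\pi_j$.
Then $C\subseteq\pi_j$ and all later edges lie in $C$, so $j=r$ by (2).
Otherwise each sweep has a boundary between factors in its interior or at
one of its ends. Choose such a boundary in each of the sweeps
$1,3,\dots,2\theta_C-1$. These boundaries show that
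$\wt_C(\pi(u))\geq\theta_C$, contrary to (3).
\end{proof}

We now run the contractive automaton, applying $\Pi_{B,g}$ after each step
that creates a block $B$ and ends at $g$. Let $v_\theta(u)$ be the first
component of the vector obtained from $(v,0)$ after reading $u$. Let
$i_\theta(u,a)$ be the increase of the second component on then reading
$a$, including any inserted matrix. Put $i_\theta(u,\$)=v_\theta(u)b_{\$}$
and
\[
f_\theta(w)=\sum_{ua\text{ a prefix of }w\$}i_\theta(u,a).
\]

\begin{Lemma}\label{pumped}
All $i_\theta(u,a)$ are non-negative, and $f_\theta\leq1$. The function
$f_\theta$ recognizes $L$ with gap $\delta$ around $\lambda$. If the last
edge of $ua$ is absorbed, then $i_\theta(u,a)=0$.
\end{Lemma}

\begin{proof}
Each $\Pi_{B,g}$ is a limit of averages of matrices of words. By
Lemma~\ref{group}, inserting these words does not affect membership in $L$.
This proves all but the last statement.

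Suppose that the last item of $\pi(u)$ is a block $B$ containing the next
edge $(g,a)$. By Lemma~\ref{average}, $v_\theta(u)$ lies in the image of
$P_{B,g}$. Complete $(g,a)$ to a closed path in $B$. The increments along
it are non-negative, and their sum is zero by Lemma~\ref{loop}.
\end{proof}

Call the stack $\pi(u)=\pi_1\cdots\pi_r$ \emph{safe} if
\[
\wt_B(\pi_1\cdots\pi_{j-1})<\theta_B-1
\]
whenever $\pi_j$ is a block and $B$ is incomparable with $\pi_j$ under
inclusion. A factorization $u'=u'_1\cdots u'_r$ \emph{fits} this stack if
$u'_j=\pi_j$ for each edge $\pi_j$, and $u'_j$ has content $C$ and weight
at least $2\theta_C$ for each block $\pi_j=C$.

\begin{Lemma}\label{fit}
If $\pi(u)$ is safe and $u'_1\cdots u'_r$ fits it, then $\pi(u')=\pi(u)$.
Moreover, $v_\theta(u')$ depends only on $\pi(u)$ and on the end vertices
of the factors $u'_j$.
\end{Lemma}

\begin{proof}
We show that reading $u'_j$ turns $\pi_1\cdots\pi_{j-1}$ into
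$\pi_1\cdots\pi_j$. For an edge this is Lemma~\ref{stack}(1).

Let $\pi_j=C$ be a block. We claim that the stack keeps the form
$\pi_1\cdots\pi_{j-1}\rho$, with the content of $\rho$ contained in $C$.
Suppose that, after an edge is appended, such a stack has
$\wt_B\geq\theta_B$ with $B\not\subseteq C$. Then $\rho$ lies in the last
of the groups. If $C\subseteq B$, replacing $\rho$ by $C$ contradicts
Lemma~\ref{stack}(3). Otherwise, deleting $\rho$ contradicts safety. So
only blocks contained in $C$ are created. By Lemma~\ref{stack}(2) they do
not remove $\pi_{j-1}$, which proves the claim. At the end of $u'_j$ we
have $\rho=C$, by Lemma~\ref{stack}(4) and (2).

Thus the projections inserted during $u'_j$ belong to subsets of $C$, and
one belongs to $C$ itself. The projection $P_{C,g}$ absorbs $P_{B,g}$ on
either side when $B\subseteq C$. By Lemma~\ref{average}(2), reading $u'_j$
therefore multiplies $v_\theta$ by $P_{C,g}A_{u'_j}$, where $g$ is the
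initial vertex of $u'_j$. This matrix depends only on $C$ and the two ends
of $u'_j$.
\end{proof}

Call $u$ \emph{stable} for $\theta$ if $\pi(u)$ is safe and, for each block
$\pi_j=C$, the factor $u_j$ has weight at least $2\theta_C+3$. Say that
$\theta$ is \emph{good} for $w$ if $w$ is stable, and so is every prefix of
$w$ whose next edge is not absorbed.

\begin{Lemma}\label{random}
There is a finite set $\Theta$ of threshold vectors such that, for every
$w$, a proportion at least $1-\delta/2$ of them are good for $w$.
\end{Lemma}

\begin{proof}
We take $\Theta=\prod_s\Theta_s$ and choose the sets $\Theta_s$ for
$s=|E|,\dots,1$ in turn. Let $T_s\geq1$ be an integer at least twice as
large as every element of the sets already chosen. Let $\Theta_s$ consist
of at least $2^{|E|+2}(2T_s)^{|E|}/\delta$ powers of $4$, each at least
$\max(n,5)$.

Fix $w$. A \emph{$B$-run} is an occurrence of a factor of content $B$ that
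cannot be extended by an edge of $B$ on either side. Put $s=|B|$, and call
a $B$-run \emph{exposed} if one of its positions is not $(s,T_s)$-covered.
An interval meeting three $B$-runs carries more than $s$ distinct edges.
Hence, by Lemma~\ref{count}, there are at most $2(2T_s)^{|E|}$ exposed
$B$-runs. The intervals $[\theta_B-1,3\theta_B)$ with $\theta_B\in\Theta_s$
are disjoint. So a proportion at least $1-\delta/2$ of the vectors $\theta$
satisfy the condition
\begin{equation}\label{noborder}
\text{for every $B$, no exposed $B$-run has weight in }
[\theta_B-1,3\theta_B).
\end{equation}

We show that these vectors are good. Let $u$ be $w$ or a prefix whose next
edge is not absorbed, and use the notation of Lemma~\ref{stack}. By part
(4) of that lemma, the last position of $u_j$ can be $(s,T_s)$-covered only
if $\pi_j$ is a block with more than $s$ elements.

Let $\pi_j=B$ be a block. The $B$-run of $w$ containing $u_j$ is exposed
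and has weight at least $\theta_B$. By \eqref{noborder}, its weight is at
least $3\theta_B$. By Lemma~\ref{stack}(2) and the choice of $u$, it
extends $u_j$ on each side by a word of content smaller than $B$. So $u_j$
has weight at least $3\theta_B-2\geq2\theta_B+3$.

Now suppose that $B$ is incomparable with a block $\pi_j$ and that
$\wt_B(\pi_1\cdots\pi_{j-1})\geq\theta_B-1$. Then the content of
$\pi_{j-1}$ lies in $B$. It is not the block $B$, since in that case this
value of $\wt_B$ would be $1$. So the $B$-run through the end of $u_{j-1}$
is exposed. Its part up to that position has weight at least $\theta_B-1$,
and less than $2\theta_B$ by Lemma~\ref{stack}(4). The rest of the run has
content in $B\cap\pi_j\neq B$, and so adds at most one sweep. This
contradicts \eqref{noborder}. Hence $\pi(u)$ is safe.
\end{proof}

Let $T=2\max_{\theta\in\Theta}\max_s\theta_s+3$. By Lemma~\ref{stack}(4),
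an edge in a $(0,T)$-covered position is absorbed. By Lemma~\ref{count},
every stack therefore has at most $(2T)^{|E|}$ items. Put
\[
k=|E|\,T(2T)^{|E|}.
\]
A \emph{move} replaces a factor of a path that has weight at least $k$ by
another path of weight at least $k$ with the same content and the same
ends. Let $\equiv$ be the equivalence on $\Sigma^*$ generated by moves.
Moves preserve the end vertex and $\Sub_k$.

\begin{Lemma}\label{congruence}
The relation $\equiv$ is a congruence, and $\Sigma^*/{\equiv}$ is a finite
block group.
\end{Lemma}

\begin{proof}
Moves are invariant under left translation by $G$, so $\equiv$ is a
congruence. There are finitely many possible contents and ends. Hence there
is $l\geq k$ such that a move can shorten any factor of weight at least $k$
to length at most $l$. A shortest word in its class thus has no factor of
weight $l+1$ or more. Its length is then bounded by Lemma~\ref{count} with
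$s=0$, so the quotient is finite. If the classes of $e$ and $e'$ are
idempotent, then these words label closed paths. Therefore
$(ee')^m\equiv(e'e)^m$ for all $m\geq k$.
\end{proof}

\begin{Lemma}\label{constant}
Let $\theta\in\Theta$, let $u$ be stable for $\theta$, and let
$u'\equiv u$. Then $i_\theta(u',a)=i_\theta(u,a)$ for all
$a\in\Sigma\cup\{\$\}$.
\end{Lemma}

\begin{proof}
Let $\pi(u)=\pi_1\cdots\pi_r$. Choose a subword $z=z_1\cdots z_r$ of $u$ as
follows. If $\pi_j$ is an edge, then $z_j=\pi_j$. If it is a block $C$,
then $z_j$ is a product of $2\theta_C+3$ sweeps, each of length $|C|$. Call
the first and last of these sweeps the head and the tail of $z_j$; an edge
is its own head and tail. Since $|z|\leq k$, every $u'\equiv u$ has $z$ as
a subword.

Suppose that such a word has a factorization $u'_1\cdots u'_r$ that fits
$\pi(u)$. We claim that $u'_j$ then has weight at least $2\theta_C+1$ for
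each block $\pi_j=C$. Write $z=z'_1\cdots z'_r$, with $z'_j$ a subword of
$u'_j$. We show by induction that $z'_1\cdots z'_{j-1}$ does not include
the last letter of the head of $z_j$. If this held for $j$ and failed for
$j+1$, then $z'_j$ would contain the head of $z_{j+1}$ and at least one
more letter. Then $\pi_j$ would be a block containing the content of
$\pi_{j+1}$, contrary to Lemma~\ref{stack}(2). Symmetrically,
$z'_{j+1}\cdots z'_r$ does not include the first letter of the tail of
$z_j$. So $z'_j$ contains all the inner sweeps of $z_j$, which proves the
claim.

Now apply a move to a factor $p$ of $u'$. As $k\geq3r$, some $u'_j$
contains two sweeps of $p$. So $\pi_j$ is a block $C$ containing the
content of $p$. By Lemma~\ref{stack}(2), $p$ can overlap a neighbouring
factor only if that factor belongs to a block. The overlap is then a prefix
or suffix of it with smaller content. Enlarge $u'_j$ so that it contains
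$p$. Each neighbour loses at most one sweep, so the factorization still
fits.

It also fits after the move. Indeed, if $p$ has content $C$, the new factor
has weight at least $k$. Otherwise $p$ meets at most two sweeps of the
enlarged factor, and at most one sweep is lost. By Lemma~\ref{fit}, the
move changes neither the stack nor $v_\theta$.

The factorization of $u$ in Lemma~\ref{stack}(1) fits $\pi(u)$. By
induction on the number of moves, all words equivalent to $u$ have the same
stack, the same vector $v_\theta$ and the same end vertex. These data
determine $i_\theta$.
\end{proof}

\begin{Thm}\label{reduction}
If a contractive automaton recognizes $L$ with a positive gap, then
$L=\{w\mid F(w)>0\}$ for some $F\in\cS$.
\end{Thm}

\begin{proof}
Let $\theta\in\Theta$, let $K$ be an $\equiv$-class and let
$a\in\Sigma\cup\{\$\}$. If $i_\theta(u,a)$ is the same for all $u\in K$,
let $y_\theta(K,a)$ be this value. Otherwise put $y_\theta(K,a)=0$.

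If $a\in\Sigma$ and $y_\theta(K,a)>0$, then $Ka$ is a prefix code. For
otherwise there are words $u,uap\in K$. Then $u(ap)^m\in K$ for all $m$,
and $f_\theta$ is unbounded on these words. Therefore
\[
F_\theta=\sum_K\Bigl(y_\theta(K,\$)[K]
+\sum_{a\in\Sigma}y_\theta(K,a)[Ka\Sigma^*]\Bigr)
\]
belongs to $\cS$, by Lemma~\ref{congruence}.

We have $0\leq F_\theta\leq f_\theta\leq1$. By Lemmas~\ref{pumped}
and~\ref{constant}, $F_\theta(w)=f_\theta(w)$ when $\theta$ is good for
$w$. By Lemma~\ref{random}, the average of the functions $F_\theta$ is at
least $\lambda+\delta/2$ on $L$ and at most $\lambda-\delta$ outside $L$.
Subtract $\lambda$ from this average to obtain $F$.
\end{proof}

\section{Applications to Quantum Finite Automata}

Let $\cQ$ be the set of acceptance functions \eqref{accept} of
Kondacs--Watrous automata. It contains the constants $0$ and $1$. It is
convex, as one sees by taking direct sums. It is closed under
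$f\mapsto1-f$, since we may replace $R_a$ by $1-T_aT_a^*-R_a$. So
$\cQ-\frac12$ is convex and symmetric, and consequently
\begin{equation}\label{rescale}
f\in\mathrm{Span}\,\cQ\ \Longrightarrow\
\tfrac12+\eta f\in\cQ\ \text{ for some }\eta>0 .
\end{equation}
We shall show that $\cS$ lies in the uniform closure of
$\mathrm{Span}\,\cQ$.

\begin{Lemma}\label{SW}
Let $T_a$, $a\in\Sigma$, be real contractions and let $\psi$ be a non-zero
vector. Let $Z$ be the closure of $\{\psi T_u\mid u\in\Sigma^*\}$, and put
$\ell_a(x)=\|x\|^2-\|xT_a\|^2$. For every continuous $p:Z\to\RR$ and every
$a\in\Sigma$, the functions
\[
w\mapsto p(\psi T_w)\qquad\text{and}\qquad
w\mapsto\sum_{w=uau'}p(\psi T_u)\,\ell_a(\psi T_u)
\]
are uniform limits of elements of $\mathrm{Span}\,\cQ$.
\end{Lemma}

\begin{proof}
Along any word the losses $\ell_a$ add up to at most $\|\psi\|^2$. By the
Stone--Weierstrass theorem, we may therefore assume that $p$ is a
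polynomial, say of degree $d$. Put
\[
D_b=\bigoplus_{i=0}^dT_b^{\otimes i}\quad(b\in\Sigma),\qquad
\chi=\bigoplus_{i=0}^d\psi^{\otimes i}.
\]
The $D_b$ are contractions, and $\chi D_u$ has a coordinate equal to $1$.
So $p(\psi T_u)=\langle\chi D_uS,\chi D_u\rangle$ for a symmetric operator
$S$. By linearity we may assume that $0\leq S\leq1$.

Up to normalizing the initial vector, the first function is now of the form
\eqref{accept}, with $R_{\$}=S$ and all other $R_b$ zero. For the second,
use the contractions $T_b\otimes D_b$ and the vector $\psi\otimes\chi$.
Take $R_a=(1-T_aT_a^*)\otimes S$, and let all other $R_b$ be zero. This is
allowed, because
\[
0\leq R_a\leq(1-T_aT_a^*)\otimes1\leq1-T_aT_a^*\otimes D_aD_a^* .\qedhere
\]
\end{proof}

Detecting a subword by letting amplitude or probability pass along a chain
of states is a familiar device \cite{BP,ABGKMT}. We need a version in which
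completing the subword also costs a definite amount of norm.

\begin{Prop}\label{approx}
Every $F\in\cS$ is a uniform limit of elements of $\mathrm{Span}\,\cQ$.
\end{Prop}

\begin{proof}
Let $K$ be a \pv{BG}-language, and take $G$ and $k$ from Theorem~\ref{BG}.
Fix a word $z=x_1\cdots x_m\in E^*$ with $0\leq m\leq k$. For $x\in E$,
define an operator $W_x$ on vectors $y=(y_0,\dots,y_m)$ as follows.
Simultaneously for all $i$ with $x_i=x$, it transfers the amount
$(y_{i-1}-y_i)/4$ from coordinate $i-1$ to coordinate $i$. Then $4(1-W_x)$
is the Laplacian of a subgraph of a path, so $W_x$ is symmetric and
$0\leq W_x\leq1$. Hence
\begin{equation}\label{loss}
\|y\|^2-\|yW_x\|^2\geq\langle y(1-W_x),y\rangle
=\frac14\sum_{i:\,x_i=x}(y_{i-1}-y_i)^2 .
\end{equation}

Start from $y=(1,0,\dots,0)$. The operators $W_x$ keep $y$ non-negative and
non-increasing in the index. So each tail $y_i+\dots+y_m$ is non-decreasing
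in time. This tail is zero until the subword $x_1\cdots x_i$ is completed.
At that step it becomes a quarter of the preceding tail, so by induction it
is at least $4^{-i}$ from then on. By \eqref{loss}, the step that completes
$z$ lowers $\|y\|^2$ by at least $16^{-m}$.

Let $a$ act on $\RR^G\otimes\RR^{m+1}$ by the contraction
$g\otimes y\mapsto g\bar a\otimes yW_{(g,a)}$, and start from
$1\otimes(1,0,\dots,0)$. Let $T_a$ and $\psi$ be the direct sums of these
data over all $z$. Words with different end vertices or different sets
$\Sub_k$ give vectors $\psi T_u$ whose distance is bounded below. So there
is a continuous $p:Z\to\{0,1\}$ with $p(\psi T_u)=[K](u)$, and
Lemma~\ref{SW} applies to $[K]$.

Now let $Ka$ be a prefix code, let $u\in K$, and let $x$ be the last edge
of $ua$. We claim that $\Sub_k(ux)\neq\Sub_k(u)$. Otherwise $x$ occurs in
$u$; write $u=u'xq$, using its last occurrence. For each subword $z$ of $u$
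with $|z|<k$, the word $zx$ is a subword of $u$, so $z$ is a subword of
$u'$. Hence appending edges that occur in $xq$ does not change $\Sub_k(u)$.
The path $xq$ is closed, so $uxq\in K$. This contradicts the assumption
that $Ka$ is a prefix code.

Thus $\ell_a\geq16^{-k}$ wherever $p=1$. So the function $p/\ell_a$, taken
to be zero where $p=0$, is continuous on $Z$. The second function of
Lemma~\ref{SW}, formed from $p/\ell_a$, is $[Ka\Sigma^*]$.
\end{proof}

\begin{Thm}\label{main}
The following are equivalent for a language $L\subseteq\Sigma^*$.
\begin{enumerate}
\item $L$ is recognized with bounded error by a Kondacs--Watrous automaton;
\item $L$ is recognized with bounded error by a bistochastic automaton;
\item $L$ is recognized with a positive gap by a contractive automaton;
\item $L=\{w\mid F(w)>0\}$ for some $F\in\cS$;
\item $L=\{w\mid\ell(\varphi(w))>0\}$ for a rational linear functional
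$\ell$ and a finite rational triangular representation $\varphi$ whose
matrices $A_w$ form a block group.
\end{enumerate}
\end{Thm}

\begin{proof}
Clearly (1) implies (2). We saw in Section~3.1 that (2) implies (3), and
(3) implies (4) by Theorem~\ref{reduction}.

Assume (4). Since $F$ takes finitely many values, we may subtract a small
constant and assume that it never vanishes. Any sufficiently close uniform
approximation of $F$ then recognizes $L$ with a positive gap around $0$. So
Proposition~\ref{approx} and \eqref{rescale} give (1). We may also make the
coefficients of $F$ rational, and then the proof of
Proposition~\ref{finite} gives (5). That proposition also shows that (5)
implies (4).
\end{proof}

In particular, Nayak's automata recognize exactly the languages of the
Kondacs--Watrous model. We shall call the languages of Theorem~\ref{main}
\emph{quantum languages}. The positivity set of a function in $\cS$ with
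rational coefficients is effectively rational. Thus the deterministic
automata that accept quantum languages form a recursively enumerable set.

\section{Applications to Decidability}

We now show that this set is not recursive. We first encode certain
infinite systems of inequalities by languages. We then encode the infinite
Post correspondence problem by such systems.

\subsection{Inequalities on Trees}

A \emph{tree system} consists of a finite directed graph with a root and
edge set $X$, an integer $m$, and, for each $x\in X$, a finite set of
strict homogeneous linear inequalities with integer coefficients in two
vectors $\xi,\xi'\in\RR^m$. A \emph{solution} assigns a vector
$\xi^t\in\RR^m$ to each path $t$ from the root, in such a way that
$(\xi^t,\xi^{tx})$ satisfies the inequalities of $x$ whenever $tx$ is a
path. The solution has \emph{margin} $\mu$ if the two sides of each of
these inequalities differ by at least $\mu$. It is \emph{finitary} if, for
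all sufficiently long $t$, the vector $\xi^t$ depends only on the end
vertex of $t$.

A system is \emph{elementary} if its graph has no loops and each inequality
has the following form. A sum of consecutive coordinates at one end of the
edge, called the \emph{lower end}, is less than a sum of one or two
consecutive coordinates at the other end, called the \emph{upper end}.

\begin{Lemma}\label{elementary}
From a tree system one can construct an elementary system with the
following properties.
\begin{enumerate}
\item If the given system has a finitary solution, then the new one has a
finitary solution with all coordinates positive.
\item If the new system has a solution with coordinates in $[-1,1]$ and
margin $\mu>0$, then the given one has a solution with coordinates in
$[-2,2]$ and margin $\mu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write each unknown as the difference of two new unknowns; in (1) these can
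be chosen positive. After moving terms and, if necessary, adding the same
unknown to both sides, each inequality reads
\begin{equation}\label{sums}
\alpha_1+\dots+\alpha_p<\beta_1+\dots+\beta_q\qquad(p,q\geq1).
\end{equation}
Here the terms are unknowns at the two ends of an edge, possibly repeated.

Subdivide each edge by a middle vertex, and add an edge from the middle
vertex to a new leaf. For each inequality \eqref{sums}, introduce fresh
consecutive unknowns
\[
\alpha'_1,\dots,\alpha'_p,\ \sigma_1,\beta'_2,\sigma_2,\dots,\beta'_q,\sigma_q
\]
at the middle vertex. Replace \eqref{sums} by the inequalities
\begin{gather*}
\alpha_i<\alpha'_i,\qquad\sigma_1<\beta_1,\qquad\beta'_j<\beta_j,\\
\sigma_j<\sigma_{j-1}+\beta'_j,\qquad\alpha'_1+\dots+\alpha'_p<\sigma_q,
\end{gather*}
where $1\leq i\leq p$ and $2\leq j\leq q$. Split each inequality of the
second line into two by placing a fresh unknown of the leaf between its
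sides. Add unused unknowns so that all vertices have the same number.

The resulting system is elementary. Adding up the new inequalities gives
\eqref{sums}, which proves (2). For (1), choose the fresh unknowns
sufficiently close to the corresponding terms and partial sums of
\eqref{sums}, making the choice depend only on $x$, $\xi^t$ and $\xi^{tx}$.
\end{proof}

Fix an elementary system. Write $y^t_h=\xi^t_1+\dots+\xi^t_h$ for $h$ in
$J=\{0,\dots,m\}$. Let $C$ be the set of inequalities of the system. Each
$c\in C$ belongs to an edge $x_c$ and has the form
\begin{equation}\label{comparison}
y^-_j-y^-_i<y^+_l-y^+_k\qquad(i<j,\quad k<l\leq k+2).
\end{equation}
Here $-$ and $+$ refer to the lower and upper end, and the four indices
depend on $c$.

Let $\Sigma$ be the disjoint union of $X$, $J$, $C$ and
$\{\triangleleft,\triangleright\}$, and put $J_c=J\cup\{c,x_c\}$. Call a
word \emph{well formed} if it has the form
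\[
t\,h\,p\,c\,q\,\tau\qquad
(h\in J,\ p\in J^*,\ c\in C,\ q\in J_c^*,\
\tau\in\{\triangleleft,\triangleright\}),
\]
where $t$ is a path from the root to one of the two ends of $x_c$. Let $L$
consist of the well formed words in which $h$ satisfies the condition in
the following table.
\[
\begin{array}{l|cc}
&\tau=\triangleleft&\tau=\triangleright\\ \hline
t\text{ ends at the lower end}&h\geq i&h>j\\
t\text{ ends at the upper end}&h>k&h\geq l
\end{array}
\]
An automaton for $L$ can be constructed from the system. The paths from the
root to a given vertex form a local language, so $L$ is star-free.

\begin{Prop}\label{sound}
If a contractive automaton recognizes $L$ with gap $\delta$, then the
system has a solution with coordinates in $[-1,1]$ and margin $4\delta$.
\end{Prop}

\begin{proof}
We use the matrices of Lemma~\ref{average}(1) for $J^*$ and $J_c^*$. For a
path $t$ and $h\in J$, define $y^t_h\in[0,1]$ by
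\[
(v,0)\varphi(th)\Pi_{J^*}=(vA_tP_{J^*},\ y^t_h),
\]
and put $\xi^t_h=y^t_h-y^t_{h-1}$. The first component does not depend on
$h$. Applying $\varphi(c)\Pi_{J_c^*}$ therefore gives
$(vA_tP_{J_c^*},\ y^t_h+o^t)$, where $o^t$ depends only on $t$ and $c$.

Now compare two paths $t$ and $tx_c$. The new first component is the same
for both, because $x_c\in J_c$. So reading $\tau\$$ adds the same number
$\eta_\tau$ in both cases. The resulting totals are limits of averages of
$f$ over well formed words with fixed path and fixed $h,c,\tau$. The table
thus gives
\begin{align*}
y^-_i+o^-+\eta_{\triangleleft}&\geq\lambda+\delta,&
y^+_k+o^++\eta_{\triangleleft}&\leq\lambda-\delta,\\
y^+_l+o^++\eta_{\triangleright}&\geq\lambda+\delta,&
y^-_j+o^-+\eta_{\triangleright}&\leq\lambda-\delta.
\end{align*}
Subtracting the right column from the left gives \eqref{comparison} with
margin $4\delta$.
\end{proof}

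\begin{Prop}\label{complete}
If the system has a finitary solution with positive coordinates, then $L$
is a quantum language.
\end{Prop}

\begin{proof}
Each sequence $y^t_0,\dots,y^t_m$ is strictly increasing. Fix $c$. For a
path $t$ to an end of $x_c$, let $t^\circ$ be obtained from $t$ by deleting
its last edge if that edge is $x_c$, and let $t^\circ=t$ otherwise. As
there are no loops, $t^\circ$ does not end in $x_c$. We look for numbers
$\sigma(t,c)$ and $\gamma(t^\circ,c)$ such that
\begin{equation}\label{value}
y^t_h-\sigma(t,c)-
\begin{cases}
0&\text{if }\tau=\triangleleft,\\
\gamma(t^\circ,c)&\text{if }\tau=\triangleright
\end{cases}
\end{equation}
is positive exactly in the cases listed in the table.

At the lower end, a suitable $\sigma$ exists for every $\gamma$ slightly
larger than $y^-_j-y^-_i$. At the upper end, one exists for every $\gamma$
with $0<\gamma<y^+_l-y^+_k$, because $l\leq k+2$. At most two paths share a
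given $t^\circ$, and if there are two, they satisfy \eqref{comparison}. So
the numbers exist.

Since the solution is finitary, we may choose $\gamma(t^\circ,c)$
independently of $t^\circ$ when $t^\circ$ is long. Indeed, either
arbitrarily long paths end at the source of $x_c$, and the two eventual
vectors satisfy \eqref{comparison}, or only the target of $x_c$ needs to be
considered. We may then choose $\sigma(t,c)$, for long $t$, to depend only
on $c$ and the end vertex of $t$.

Partition the paths into finitely many classes $K$. Each short path forms a
class, and the long paths are grouped by their end vertices. Every letter
of $X$ labels a single edge, so it acts on the vertices as a partial
injection. Hence these classes are \pv{BG}-languages. So are the sets
$KJ^+$, since $KJ^+$ is the intersection of the piecewise testable language
$X^*J^+$ with the inverse image of $K$ under erasing $J$. The sets $Kh$ and
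$KJ^+c$ are prefix codes.

On well formed words, the first two terms of \eqref{value} are thus linear
combinations of the functions $[Kh\Sigma^*]$ and $[KJ^+c\Sigma^*]$. The
last term depends only on the content of the word and on membership in
finitely many languages $t^\circ J_c^*\triangleright$. Such a language is
piecewise testable. Indeed, $t^\circ$ does not end in a letter of $J_c$, so
the language consists of those subwords of its members that contain the
subword $t^\circ\triangleright$. Hence some $F\in\cS$ agrees with
\eqref{value} on all well formed words.

Let $K_0$ consist of the words that contain one of
$\triangleleft,\triangleright$, have no letter after an occurrence of
either, and have only letters of $J_c\cup\{\triangleleft,\triangleright\}$
after an occurrence of any $c\in C$. This language is piecewise testable.
Put
\[
F'=2-[K_0]-\sum[KJ^+c\Sigma^*],
\]
where the sum is over the pairs $(K,c)$ such that the paths of $K$ lead to
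an end of $x_c$. Then $F'\in\cS$ vanishes on well formed words and is at
least $1$ elsewhere. For large $N$, the function $F-NF'$ is positive
exactly on $L$. Now apply Theorem~\ref{main}.
\end{proof}

\subsection{The Infinite Correspondence Problem}

An instance of the infinite Post correspondence problem is a pair of
non-erasing morphisms $\alpha,\beta:Y^*\to\{0,1\}^*$. It is
\emph{solvable} if $\alpha(\omega)=\beta(\omega)$ for some infinite word
$\omega$. Solvability is undecidable \cite{Ruohonen}. We compare the two
images numerically, as is usual for probabilistic automata
(cf.\ \cite{BC}).

For a finite or infinite binary word $u$, put $\val(u)=\sum_iu_i4^{-i}$.
Thus $0\leq\val(u)\leq1/3$. For a finite or infinite word $t$ over $Y$, put
\[
\Delta(t)=\val(\alpha(t))-\val(\beta(t)).
\]
If $t$ is a prefix of $\omega$, then
$|\Delta(\omega)-\Delta(t)|\leq4^{-|t|}$. So the number
\[
\mu_0=\min_\omega\Delta(\omega)^2
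\]
exists and can be computed to any precision. It is zero exactly when the
instance is solvable.

For finite $t$, write $p=4^{-|\alpha(t)|}$ and $q=4^{-|\beta(t)|}$, and put
\[
\zeta(t)=2^{|t|}\bigl(p^2,\ pq,\ q^2,\ \Delta(t)p,\ \Delta(t)q\bigr).
\]
For $y\in Y$ we have
$\Delta(ty)=\Delta(t)+p\,\val(\alpha(y))-q\,\val(\beta(y))$. Expanding
gives a rational matrix $M_y$ and a rational column vector $r_y$ with
\[
\zeta(ty)=\zeta(t)M_y,\qquad
\zeta(t)r_y=2^{|t|}\bigl(\Delta(ty)^2-\Delta(t)^2\bigr).
\]
In the rest of the paper $\|\cdot\|$ is the maximum norm. The absolute
values of the entries in a column of $M_y$ add up to at most
$\frac12(1+\frac13+\frac13)$. For $r_y$ they add up to at most
$\frac43+\frac49$. Hence
\[
\|zM_y\|\leq\tfrac56\|z\|\qquad\text{and}\qquad|zr_y|\leq2\|z\|
\qquad(z\in\RR^5).
\]

Consider the graph with an edge $s$ from the root to a second vertex, and a
loop at that vertex for each $y\in Y$. The unknowns are $z\in\RR^5$ and
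$e,\nu,\kappa\in\RR$. Primes refer to the target of an edge. On $s$ we
impose
\begin{equation}\label{rootineq}
\|z'-\kappa\zeta(\varepsilon)\|<e',\qquad\nu'<0,
\end{equation}
where $\varepsilon$ is the empty word. On the loop $y$ we impose
\begin{equation}\label{loopineq}
\|z'-zM_y\|+\tfrac56e<e',\qquad\tfrac12\nu'-zr_y+2e<\nu .
\end{equation}
Expanding the norms and clearing denominators turns this into a tree
system. We write $z^t,e^t,\nu^t$ for the values on the path $st$, and
$\kappa$ for the value of that unknown at the root.

\begin{Lemma}\label{PCP}
\begin{enumerate}
\item If this system has a solution with coordinates in $[-2,2]$ and margin
$\mu>0$, then $\mu_0\geq\mu/2$.
\item If $\mu_0>0$, then it has a finitary solution.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), induction on $|t|$ gives $\|z^t-\kappa\zeta(t)\|<e^t$. The second
inequality of \eqref{loopineq} then yields
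\[
2^{-|t|}\nu^t>2^{-|ty|}\nu^{ty}
-\kappa\bigl(\Delta(ty)^2-\Delta(t)^2\bigr).
\]
Sum this along an infinite word $\omega$. Since $\nu$ is bounded, we obtain
$\nu^\varepsilon\geq-\kappa\Delta(\omega)^2$. But
$\nu^\varepsilon\leq-\mu$ and $\kappa\leq2$, so
$\Delta(\omega)^2\geq\mu/2$.

For (2), choose $n\geq1$ and $\eta>0$ with
\[
10\cdot2^{-n}+6\eta<\min_{|t|=n}\Delta(t)^2 .
\]
Put $\kappa=1$. For $|t|\geq n$, put $z^t=0$, $e^t=2$ and $\nu^t=10$. For
$|t|<n$, put $z^t=\zeta(t)$, $e^t=\eta$ and, by downward induction,
\[
\nu^t=3\eta+\max_{y\in Y}\bigl(\tfrac12\nu^{ty}-\zeta(t)r_y\bigr).
\]
Set the unused unknowns to zero. Since $\|\zeta(t)\|\leq1$ for all $t$, the
inequalities \eqref{loopineq} hold. Unfolding the recursion gives
\[
\nu^\varepsilon\leq6\eta+10\cdot2^{-n}-\min_{|t|=n}\Delta(t)^2<0 .
\]
So \eqref{rootineq} holds as well.
\end{proof}

\begin{Thm}\label{undecidable}
It is undecidable whether the language of a given deterministic finite
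automaton is recognized with bounded error by a Kondacs--Watrous automaton.
This remains true for star-free languages.
\end{Thm}

\begin{proof}
Given an instance of the correspondence problem, form the tree system
above, make it elementary by Lemma~\ref{elementary}, and construct the
star-free language $L$. If $\mu_0>0$, then $L$ is a quantum language, by
Lemma~\ref{PCP}(2), Lemma~\ref{elementary}(1) and
Proposition~\ref{complete}. Conversely, suppose that $L$ is recognized with
gap $\delta$. Then Proposition~\ref{sound}, Lemma~\ref{elementary}(2) and
Lemma~\ref{PCP}(1) give
\begin{equation}\label{gap}
\mu_0\geq2\delta .
\end{equation}
So $L$ is a quantum language if and only if the instance is not solvable.
\end{proof}

By Theorem~\ref{main}, the same result holds for Nayak's automata and for
bistochastic automata. We close with two consequences. The first concerns
the forbidden patterns of \cite{BP,AKV}. The known patterns were shown to
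be incomplete in \cite{GKK}, and we can now see that no effective extension
of the list is complete.

\begin{Cor}
The minimal automata of the rational languages that are not quantum
languages do not form a recursively enumerable set. In particular, they are
not characterized by any recursively enumerable family of patterns whose
occurrence can be tested effectively.
\end{Cor}

\begin{proof}
The complementary set is recursively enumerable, as noted at the end of
Section~4. It is not recursive, by Theorem~\ref{undecidable}.
\end{proof}

\begin{Cor}
There is no computable function $\delta$ with positive rational values such
that every quantum language with an $n$-state deterministic automaton is
recognized by a Kondacs--Watrous automaton with probability of a correct
answer at least $\frac12+\delta(n)$.
\end{Cor}

\begin{proof}
Suppose that there were such a function. Let $n$ be the number of states of
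an automaton for the language in the proof of Theorem~\ref{undecidable}. By
\eqref{gap}, either $\mu_0=0$ or $\mu_0\geq2\delta(n)$. Computing $\mu_0$
with error less than $\delta(n)$ would then decide the correspondence
problem.
\end{proof}

\end{document}
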